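# On the Parallel Cost of Encoding Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forms of choice in the π-calculus and in session calculi are usually compared by asking for an encoding that meets a list of criteria, and the answer depends on the list. We compare them by cost. We admit every terminating implementation with the right input/output behaviour and measure its *span*, the length of its longest causal chain. We prove that a calculus with binary communication cannot cheaply simulate a synchronisation pattern that it cannot exhibit literally. For every finite graph $H$ there are mixed-choice processes of size $O(n)$ that have span at most 6 in a class of simple environments, whereas every implementation without the pattern $H$ has span at least $n$ in one of them. A sequential coordinator matches this bound up to a constant factor. Nothing is assumed about compositionality, symmetry, distribution, or size. This separates mixed from separate choice, and input-guarded choice from the choice-free π-calculus. Typed mixed sessions turn out to lie at the choice-free level. We also prove an unbounded gap between mixed and separate choice under maximally parallel scheduling.

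## 1 Introduction

Palamidessi's theorem on leader election [Pal03] established *mixed choice*, a choice between inputs and outputs, as the feature that distinguishes the full π-calculus from its asynchronous fragment. A *separate choice* offers only inputs or only outputs, and an *input-guarded choice* only inputs. Both of these weaker forms have been encoded without any choice [NP00, Nes00].

Whether mixed choice can be encoded depends on the criteria. It cannot if parallel composition must be translated homomorphically [Pal03, Gor10]. It can if compositionality suffices and the target has name matching [PN12]. Peters, Nestmann, and Goltz [PNG13] therefore ask for the preservation of distributability, and distinguish calculi by two *synchronisation patterns*, $\mathsf M$ and $\star$. Peters and Yoshida [PY22] apply these methods to the mixed sessions $\mathsf{CMV}^+$ of Casal, Mordido, and Vasconcelos [CMV22], an extension of the classical sessions $\mathsf{CMV}$. They conclude that the choice of mixed sessions is really a separate choice.

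The concern behind these criteria is that an implementation of choice may have to serialise independent activities. But the criteria restrict the *form* of a translation. They say nothing about a compiler that inspects the whole system, distributes identifiers, and installs coordinators. Nor do they say how much parallelism is lost. We ask:

> If all correct implementations are allowed, what does it cost to do without a form of choice?

Our test problems are arbitration problems. The vertices of a graph send requests, and the system grants disjoint edges between requested vertices until no more can be granted. We run $n$ disjoint copies of one problem, in environments that pass a grant of each copy on to a request of the next. With mixed choice, no causal chain has more than six steps.

**Main result.** *For every finite graph $H$ there is a graph $\widehat H$, four times as large, with the following property. In a calculus with binary communication that cannot exhibit the pattern $H$, every solution for $n$ copies of $\widehat H$ has a causal chain of length at least $n$ in one of these environments.*

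The table shows the resulting hierarchy. The last column names a structure that costs linear span at that level and constant span with the next stronger primitive.

| Calculi | Patterns | Linear cost for |
|---|---|---|
| mixed choice | all graphs | a ternary join |
| separate choice, input-guarded choice, untyped $\mathsf{CMV}^+$ | bipartite graphs | every odd cycle, such as $\star$ |
| choice-free π, typed $\mathsf{CMV}^+$, typed $\mathsf{CMV}$ | unions of disjoint complete bipartite graphs | the path with three edges |

In §3 we prove a rigidity theorem: a solution without superfluous causal dependencies reaches a state that contains $H$ literally. In §4 we chain the dependencies that arise otherwise. This gives the main result, a matching upper bound, and infinitely many levels between separate and mixed choice. Span is a worst case over schedules, so in §5 we add a separation for schedules that fire as many steps as possible at once.

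## 2 Technical Preliminaries: Calculi, Span, and Arbiters

### 2.1 Process and Session Calculi

The polyadic π-calculus $\pi_{\rm mix}$ has the usual reduction semantics and the syntax
$$P ::= \sum_{i\in I}\alpha_i.P_i \;\Big|\; P\mid P \;\Big|\; (\nu x)P \;\Big|\; {!P} \;\Big|\; [x=y]P \;\Big|\; [x\ne y]P,\qquad \alpha ::= x(\tilde y)\;\Big|\;\overline x\langle\tilde z\rangle\;\Big|\;\tau .$$
We omit empty tuples and trailing $\mathbf 0$. Match and mismatch are included only to strengthen the lower bounds. We use four fragments.

- In $\pi_{\rm sep}$ no choice contains both an input and an output.
- In $\pi_{\rm inp}$ outputs occur only as messages $\overline x\langle\tilde z\rangle$, without alternative or continuation.
- In the choice-free calculus $\pi_{\rm cf}$ every choice has at most one summand.
- The asynchronous calculus $\pi_{\rm a}$ is $\pi_{\rm inp}\cap\pi_{\rm cf}$.

In $\mathsf{CMV}^+$ and $\mathsf{CMV}$ a channel has two endpoints. A choice of $\mathsf{CMV}^+$ offers labelled inputs and outputs on one endpoint, whereas $\mathsf{CMV}$ has input, output, branching, and selection. We need two facts [CMV22, Vas12].

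- **(S1)** A step resolves a conditional, or lets two processes on the opposite endpoints of one channel communicate.
- **(S2)** In every derivative of a well-typed process, any two unguarded choices or prefixes on the opposite endpoints of one channel can communicate.

Fact (S2) is type safety. In $\mathsf{CMV}^+$ it holds because an internal choice offers a non-empty subset of the branches of its type, and an external choice offers all the dual branches.

### 2.2 Causality and Span

We describe behaviour by occurrence nets [NPW81].

**Definition 1 (Net).** A *net* consists of *threads* and *steps*. Each step consumes a finite non-empty set of threads. Each thread is either initial or produced by exactly one step. *Causality* $<$ is the transitive closure of "$x$ produces a thread that $y$ consumes". Two distinct steps *conflict* if they consume a common thread. A *run* is a finite, downward closed set of steps without conflicts. We require that $<$ is irreflexive and that every *cone* ${\downarrow}y=\{x\mid x\le y\}$ is a run.

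A net is *binary* if every step consumes at most two threads. Its *span* is the supremum of the lengths $k$ of chains $x_1<\dots<x_k$.

We write $X+x$ for $X\cup\{x\}$. A step $x\notin X$ is *enabled* at a run $X$ if $X+x$ is a run. A thread is *available* at $X$ if it is initial or produced in $X$, and is not consumed in $X$. We often use that, whenever $X\cup{\downarrow}y$ is a run, every minimal element of ${\downarrow}y\setminus X$ is enabled at $X$.

The net of a process is its usual unfolding (compare [Eng96, BS98]). To obtain its threads we split parallel compositions, open restrictions with fresh names, evaluate unguarded matches and mismatches, and replace replicated or persistent subterms by countably many copies. What remains is a family of choices, prefixes, and conditionals. For each way in which one or two threads available at a common run can reduce, there is a step. It consumes them and produces the threads of their continuations.

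Runs are thus reductions up to the order of independent steps, and different uses of a replicated input are independent. All calculi of §2.1 have binary nets. The span of a process is the span of its net. This is the parallel complexity of [BG21, BGK21] with one unit of cost for every step.

**Definition 2 (Pattern).** A finite graph $H$ is a *pattern* of a net if there are distinct threads $t_u$, one for each vertex $u$ and all available at one run, such that for $u\neq w$ some step consumes exactly $t_u$ and $t_w$ iff $uw$ is an edge of $H$.

Reading edges as steps, $\star$ is the cycle of length five and $\mathsf M$ is the path with three edges. Our definition also asks that there be no further communications among the chosen threads.

**Lemma 1 (Patterns of Calculi).** *Every pattern of a process of $\pi_{\rm sep}$, $\mathsf{CMV}^+$, or $\mathsf{CMV}$ is bipartite. Every pattern of a process of $\pi_{\rm cf}$, or of a well-typed process of $\mathsf{CMV}^+$ or $\mathsf{CMV}$, is a disjoint union of complete bipartite graphs and isolated vertices.*

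*Proof.* In $\pi_{\rm sep}$, colour a thread according to whether it offers an input. In the session calculi, give the two endpoints of each channel different colours and use (S1). In $\pi_{\rm cf}$, two threads can communicate iff they are an input and an output with the same channel and arity. In the typed session calculi they can communicate iff they lie on opposite endpoints of one channel, by (S1) and (S2). ∎

### 2.3 Correctness Criteria

Our problems are one-shot instances of committee coordination [CM88]. Let $G$ be a finite hypergraph whose edges have at least two vertices. The main case is that of a graph.

**Definition 3 (Arbiter).** Consider a net with a step for each vertex $v$, the *request* of $v$, that has no causes and conflicts with no step. Some other steps are labelled with edges and are called *grants*. A run is *stable* if it enables no steps other than requests. The net is an *arbiter* for $G$ if it satisfies three conditions.

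- **Safety.** In each run, distinct grants have disjoint edges, and all vertices of these edges are requested.
- **Progress.** In each stable run, every edge whose vertices are all requested meets a granted edge.
- **Termination.** There is no infinite strictly increasing sequence of runs.

The *support* $\operatorname{supp}(x)$ of a step is the set of vertices requested in ${\downarrow}x$. By safety, the support of a grant of $e$ includes $e$. The arbiter is *exact* if it always equals $e$.

By termination, every non-empty family of runs has a maximal element. So every run extends to a stable run without further requests. It also extends to a *complete* run, meaning a stable run that contains all requests.

A process $T$ is an arbiter for $G$ if the net of the *tested process*
$$T\;\Big|\;\prod_v\tau.\overline{r_v}\;\Big|\;\prod_e g_e.\mathbf 0$$
is one. The displayed $\tau$-steps are the requests, and the steps that consume the displayed receiver $g_e.\mathbf 0$ are the grants of $e$. In the session calculi a trivial conditional replaces $\tau$, and each $r_v$ and $g_e$ is a channel, restricted outermost, that connects $T$ with the tester. In the typed versions the tested process must be well typed.

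These are our only correctness criteria. An arbiter may be of any size and may resolve nondeterminism as it likes.

Let $nG$ be the disjoint union of $n$ copies of $G$.

**Definition 4 (Relay Span).** A *relay* $\lambda$ chooses, in the $i$-th copy of $G$ for each $i\le n$, a vertex $v_i$ and an edge $e_i$ with $v_i\notin e_i$. Its environment is
$$E_\lambda=\prod_{i<n} g_{e_i}.\overline{r_{v_{i+1}}}\;\Big|\;\prod_{v\notin\{v_2,\dots,v_n\}}\overline{r_v}\;\Big|\;\prod_{e\notin\{e_1,\dots,e_{n-1}\}}g_e.\mathbf 0 .$$
The *relay span* of an arbiter $T$ for $nG$ is the largest span of a process $T\mid E_\lambda$.

The environment merely delays one request of each copy until a grant of the previous copy has arrived.

**Example 1 (Arbitration with Choice).** Orient the edges of a graph $G$ arbitrarily and let
$$A_G=(\nu\tilde x)\prod_v r_v.\Big(\sum_{e\text{ leaves }v}\overline{x_e}\;+\sum_{e\text{ enters }v}x_e.\overline{g_e}\Big).$$
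Each requested vertex has one choice, and two such choices can communicate iff their vertices are adjacent. So $A_G$ is an exact arbiter.

The relay span of $A_{nG}$ is at most 6. A longest chain receives a request, synchronises on $e_i$, and delivers its grant. It then receives the request of $v_{i+1}$, synchronises on an edge at $v_{i+1}$, and delivers that grant. This last edge is not $e_{i+1}$, so the chain ends. It has no earlier part, because $v_i\notin e_i$.

If $G$ is bipartite, orient all edges from one side to the other and use one name $x_u$ for all edges that leave $u$. The output choices become single messages, so the arbiter lies in $\pi_{\rm inp}$. In untyped $\mathsf{CMV}^+$ we can likewise place the two sides on the endpoints of one channel and use the edges as labels.

## 3 Recovering Synchronisation Patterns via Causality

A typical implementation of choice locks one participant and then waits for another. If the second one is taken elsewhere, the first is released, and its next grant depends on a request that has nothing to do with it. We show that such dependencies can be avoided only by performing the synchronisations literally. Locks need not be visible in an arbitrary implementation, so the proof has to find them. It adapts the critical-configuration argument of Fischer, Lynch, and Paterson [FLP85].

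For a hypergraph $B$, let $B^+$ add a new vertex $v'$ and the edge $vv'$ for each vertex $v$ of $B$. We call $B$ the *core* and the $v'$ the *leaves*. A core vertex $v$ is *cancelled* in a run if $vv'$ is granted in it. It is *cancellable* in a run if it is cancelled in some extension. A run is *open* if a single extension cancels all core vertices. Every subrun of an open run is open.

For a graph $H$, let $H^*$ add a new vertex $u^*$ and the edge $uu^*$ for each vertex $u$, and put
$$\widehat H=(H^*)^+ .$$
Thus $\widehat H$ attaches a path of length one and a path of length two to each vertex of $H$.

Fix a core $B$ in which no edge includes another, and an exact arbiter for $B^+$.

**Lemma 2 (Cancellation).** *If the core vertices that are requested but not cancelled in a run $X$ include no core edge, then $X$ is open.*

*Proof.* Request the leaves of these vertices and extend to a stable run without further requests. By safety no core edge is granted. By progress each of these vertices is cancelled. Now request the remaining core vertices one at a time, and repeat the argument after each. ∎

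**The critical run.** Fix a set $I$ of core vertices that includes no core edge. For $B=H^*$ we take the set of all $u^*$, and otherwise $I=\emptyset$. Let $C_0$ be a stable run whose requests are exactly those of $I$. Then:

$(\dagger)$ If a run includes $C_0$ and contains a step $x$ with $\operatorname{supp}(x)\subseteq I$, then $x\in C_0$.

Otherwise a minimal element of ${\downarrow}x\setminus C_0$ would be enabled at $C_0$ and would not be a request.

By Lemma 2, $C_0$ is open. Let $C$ be maximal among the open runs that include $C_0$ and request no leaf. Choose a run $K\supseteq C$ that cancels each core vertex $v$, by a grant $\gamma_v$, and put
$$K_v={\downarrow}\gamma_v\setminus C,\qquad \Theta_v=\text{the set of threads consumed by steps of }K_v .$$

If the support of $x\in K$ contains no leaf, then $C\cup{\downarrow}x$ is an open run that requests no leaf, so $x\in C$. Hence $C$ contains all core requests. By exactness, the support of each step of $K_v$ is included in $\{v,v'\}$, and it therefore contains $v'$. So the sets $K_v$ are pairwise disjoint. Since they lie in one run, the sets $\Theta_v$ are pairwise disjoint too. The union of $C$ with any selection of the $K_v$ is a run.

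For a step $x$, let $D(x)$ be the set of core vertices $v$ such that $x$ consumes a thread of $\Theta_v$.

**Lemma 3 (Critical Steps).**

1. *If $x$ is enabled at $C$ and is not a request, then $C+x$ is not open and $D(x)$ includes a core edge.*
2. *For each core edge $e$ there is such a step with $D(x)=e$. It consumes at least $|e|$ threads.*

*Proof.* (1) By maximality, $C+x$ is not open. The set $(C+x)\cup\bigcup_{v\notin D(x)}K_v$ is a run that cancels all core vertices outside $D(x)$. If $D(x)$ included no core edge, this run would be open by Lemma 2, and so would $C+x$.

(2) Extend $C\cup\bigcup_{v\notin e}K_v$ to a stable run $Z$ without further requests. By progress, $e$ meets a granted edge. The leaves at $e$ are not requested, and all core vertices outside $e$ are cancelled. So that edge is $e$ itself. Let $\gamma$ be its grant. Since $C$ is open, safety gives $\gamma\notin C$.

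Let $x$ be minimal in ${\downarrow}\gamma\setminus C$. It is enabled at $C$, and $\operatorname{supp}(x)\subseteq e$ by exactness. Hence $x$ is not a request and belongs to no $K_v$. For $v\notin e$, both $x$ and the steps of $K_v$ lie in $Z$, so $v\notin D(x)$. Thus $D(x)\subseteq e$, and (1) gives equality. The last claim holds because the $\Theta_v$ are disjoint. ∎

From now on let $B=H^*$ and let the arbiter be binary. By Lemma 3, every enabled step $x$ at $C$ other than a request consumes two threads, one from each of two sets $\Theta_u,\Theta_w$, and $D(x)=\{u,w\}$ is a core edge.

It remains to show that the steps for different edges at $u$ use the *same* thread of $\Theta_u$. The difficulty is that cancellations of different vertices may compete for auxiliary threads that existed before any request. The next lemma deals with this. It is the reason for adding the vertices $u^*$ and requesting them first.

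**Lemma 4 (Joint Cancellation).** *Let $uw$ be an edge of $H$ and $s=u^*$. Let $Y\supseteq C$ be a run that cancels all core vertices outside $\{s,u,w\}$. If each of $s$ and $w$ is cancellable in $Y$, then $Y$ is open.*

*Proof.* Suppose that $Y$ is not open. By Lemma 2, no extension of $Y$ cancels both $s$ and $w$. Moreover, progress and safety give:

$(\ddagger)$ In a complete extension of $Y$, either $s$ is cancelled or $su$ is granted, and either $w$ is cancelled or $uw$ is granted. The edges $su$ and $uw$ are not both granted.

Let $X\supseteq Y$ be a maximal run in which each of $s$ and $w$ is cancellable. Neither is cancelled in $X$, since otherwise some extension would cancel both. Choose grants $\eta_s$ of $ss'$ and $\eta_w$ of $ww'$ such that $X\cup{\downarrow}\eta_s$ and $X\cup{\downarrow}\eta_w$ are runs. Let $\alpha$ be minimal in ${\downarrow}\eta_s\setminus X$ and $\beta$ minimal in ${\downarrow}\eta_w\setminus X$. Both are enabled at $X$.

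In $X+\alpha$ the vertex $s$ is cancellable, so by maximality $w$ is not. In $X+\beta$ the vertex $w$ is cancellable and $s$ is not. In particular $\alpha\ne\beta$. If $X+\alpha+\beta$ were a run, a complete extension would cancel neither vertex, contrary to $(\ddagger)$. So $\alpha$ and $\beta$ consume a common thread $t$, and neither is a request.

Exactness gives $\operatorname{supp}(\alpha)\subseteq\{s,s'\}$ and $\operatorname{supp}(\beta)\subseteq\{w,w'\}$. Neither step lies in $C_0$, and $s\in I$. So $(\dagger)$ yields
$$s'\in\operatorname{supp}(\alpha)\qquad\text{and}\qquad\operatorname{supp}(\beta)\neq\emptyset .$$
Thus $\alpha$ consumes a thread $\hat t$ whose producer has $s'$ in its support. This thread is not $t$, because $s'\notin\operatorname{supp}(\beta)$. As the net is binary, $\alpha$ consumes exactly $t$ and $\hat t$.

Extend $X+\beta$ to a complete run $Z$. It does not cancel $s$, so by $(\ddagger)$ it contains a grant $\delta$ of $su$. By exactness, $\operatorname{supp}(\delta)=\{s,u\}$. Hence no step of ${\downarrow}\delta$ consumes $\hat t$, and $\beta\notin{\downarrow}\delta$. Since $\beta$ is the only step of $Z$ that consumes $t$, no step of ${\downarrow}\delta$ consumes $t$ either.

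Therefore $(X+\alpha)\cup{\downarrow}\delta$ is a run. A complete extension of it grants $su$, so by $(\ddagger)$ it cancels $w$. But $w$ is not cancellable in $X+\alpha$, a contradiction. ∎

**Theorem 1 (Rigidity).** *For every finite graph $H$, every exact binary arbiter for $\widehat H$ has the pattern $H$.*

*Proof.* For each vertex $u$ of $H$, Lemma 3 provides a step $x_u$ enabled at $C$ with $D(x_u)=\{u,u^*\}$. Let $t_u$ be the thread of $\Theta_u$ that it consumes. The threads $t_u$ are distinct and available at $C$.

Let $uw$ be an edge of $H$, and let $y$ be enabled at $C$ with $D(y)=\{u,w\}$. We claim that $y$ consumes $t_u$. Suppose not. Then $x_u$ and $y$ do not conflict, because their other threads lie in $\Theta_{u^*}$ and $\Theta_w$. Put $s=u^*$ and
$$Y_0=C\cup\bigcup_{v\notin\{s,u,w\}}K_v .$$
Then $Y_0+x_u+y$ is a run. A complete extension cannot grant both $su$ and $uw$, so it cancels $w$ or $s$.

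- If it cancels $w$, then $w$ is cancellable in $Y_0+y$. So is $s$, by $K_s$, since $s\notin D(y)$. By Lemma 4, $Y_0+y$ is open, and hence so is $C+y$.
- If it cancels $s$, then $s$ is cancellable in $Y_0+x_u$. So is $w$, by $K_w$, since $w\notin D(x_u)$. By Lemma 4, $Y_0+x_u$ is open, and hence so is $C+x_u$.

Both cases contradict Lemma 3(1), which proves the claim. By symmetry $y$ also consumes $t_w$, so it consumes exactly $t_u$ and $t_w$.

Conversely, let a step $z$ consume exactly $t_u$ and $t_w$ for distinct vertices $u,w$ of $H$. It is enabled at $C$, and it is not a request because it conflicts with a step of $K_u$. We have $D(z)=\{u,w\}$, so $uw$ is an edge by Lemma 3(1). ∎

## 4 Separating Forms of Choice via Span

A single superfluous dependency is cheap. We now show that such dependencies accumulate, even if the implementation treats all $n$ copies together.

Let $T$ be an arbiter for $nG$. Consider a run $R$ of its tested process whose requests belong to the copies $1,\dots,i-1$. The *residual* for $R$ and $i$ is the following net. Its initial threads are those available at $R$. Its steps are the $x\notin R$ such that $R\cup{\downarrow}x$ is a run and all requests in ${\downarrow}x\setminus R$ belong to copy $i$. Only grants of copy $i$ keep their labels.

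A residual is an arbiter for $G$. Indeed, for each of its runs $X$, the set $R\cup X$ is a run of the tested process, and it is stable if $X$ is. Also, $R$ contains no request or grant of copy $i$, and edges of different copies do not meet. Causality in the residual is the restriction of the original causality. Every pattern of the residual is a pattern of the tested process.

**Lemma 5 (Amplification).** *Let $T$ be an arbiter for $nG$. If none of its residuals is exact, then its relay span is at least $n$.*

*Proof.* Put $R_0=\emptyset$. The residual for $R_{i-1}$ and $i$ has a grant $\gamma_i$ of an edge $e_i$ whose support contains a vertex $v_i\notin e_i$ of copy $i$. Put $R_i=R_{i-1}\cup{\downarrow}\gamma_i$. The pairs $(v_i,e_i)$ form a relay $\lambda$.

Replay $R_1$, then $R_2\setminus R_1$, and so on, in $T\mid E_\lambda$, omitting the request steps. This is possible because the only messages missing at the start are the $\overline{r_{v_i}}$ with $i\geq2$. Each is released by $\gamma_{i-1}\in R_{i-1}$ and is not used in $R_{i-1}$. Some step of ${\downarrow}\gamma_i$ consumes this message. In the replay we therefore have $\gamma_1<\gamma_2<\dots<\gamma_n$. ∎

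**Theorem 2 (A Missing Pattern Costs Linear Span).** *Let $H$ be a finite graph and $T$ an arbiter for $n\widehat H$. If the net of the tested process is binary and does not have the pattern $H$, then the relay span of $T$ is at least $n$.*

*Proof.* The residuals are binary and do not have the pattern $H$. By Theorem 1 none is exact, so Lemma 5 applies. ∎

**Theorem 3 (Separate the Forms of Choice via Span).**

1. *Let $H$ be an odd cycle. Then $n\widehat H$ has an arbiter of relay span at most 6 in $\pi_{\rm mix}$. Every arbiter for it in $\pi_{\rm sep}$, $\mathsf{CMV}^+$, or $\mathsf{CMV}$, typed or untyped, has relay span at least $n$.*
2. *Let $H$ be the path with three edges. Then $n\widehat H$ has arbiters of relay span at most 6 in $\pi_{\rm inp}$ and in untyped $\mathsf{CMV}^+$. Every arbiter for it in $\pi_{\rm cf}$, typed $\mathsf{CMV}^+$, or typed $\mathsf{CMV}$ has relay span at least $n$.*
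3. *Let $B$ consist of one edge with $k\ge3$ vertices. Every arbiter for $nB^+$ whose steps consume fewer than $k$ threads has relay span at least $n$. In particular this holds in $\pi_{\rm mix}$.*

*Proof.* The upper bounds are in Example 1; note that $\widehat H$ is bipartite if $H$ is. An odd cycle is not bipartite, and the path with three edges is connected but not complete bipartite. So the lower bounds in (1) and (2) follow from Lemma 1 and Theorem 2. In (3), no residual is exact by Lemma 3(2), and Lemma 5 applies. ∎

With $k$-ary joins [FG96], one join pattern per edge solves the problem in (3) with bounded relay span.

Every encoding that maps the arbiters of Example 1 to arbiters is subject to these bounds, however it is defined. Part (2) sharpens the conclusion of [PY22]: typed mixed sessions cannot supply even input-guarded choice without linear cost. Here the type system is the cause. Type safety forces any two choices on opposite endpoints to be compatible.

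The bounds are optimal up to a constant factor.

**Lemma 6 (Sequential Coordinator).** *For every $G$ with vertex set $V$, the problem $nG$ has an arbiter in $\pi_{\rm a}$ of relay span at most $4|V|n$.*

*Proof.* For $q\subseteq V$ let $\tilde c_q=(c_{q,v})_{v\in V}$ be a tuple of names. Take one instance of the following process for each copy:
$$(\nu s,\tilde c)\Big(\overline s\langle\tilde c_\emptyset\rangle\;\Big|\;\prod_{v}r_v.s(\tilde y).\overline{y_v}\;\Big|\;\prod_{q\subseteq V,\;v\notin q}c_{q,v}.Z_{q,v}\Big).$$
If $q\cup\{v\}$ includes an edge, choose one such edge $e$ and put $Z_{q,v}=\overline{g_e}\mid\overline s\langle\tilde c_{(q\cup\{v\})\setminus e}\rangle$. Otherwise put $Z_{q,v}=\overline s\langle\tilde c_{q\cup\{v\}}\rangle$.

Requests are processed one at a time. The message on $s$ records the set $q$ of processed requests that are still waiting, and this set never includes an edge. Safety and progress follow. Each request causes three steps and each grant one, so a run with $E_\lambda$ has at most $4|V|n$ steps. ∎

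In the session calculi, a finite tree of branchings on one unrestricted endpoint plays the role of the coordinator. For the π-calculi, no arbitration problem has an intermediate cost.

**Theorem 4 (Constant or Linear).** *Let $\mathcal L$ be one of $\pi_{\rm mix},\pi_{\rm sep},\pi_{\rm inp},\pi_{\rm cf},\pi_{\rm a}$ and fix $G$. The least relay span of an arbiter for $nG$ in $\mathcal L$ is $O(1)$ if $\mathcal L$ has an exact arbiter for $G$, and $\Theta(n)$ otherwise.*

*Proof.* Let $T$ be exact. Reduction is finitely branching up to structural congruence, so termination and König's lemma bound the size of its runs by some $\ell$. Take $n$ instances of $T$ with disjoint free names. A chain can enter copy $i$ from another copy only through the message $\overline{r_{v_i}}$, and can leave only through the grant of $e_i$. By exactness it cannot do both. So it meets at most two copies and has length at most $2\ell$.

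Suppose that $\mathcal L$ has no exact arbiter for $G$. Every residual is the net of a tested process of $\mathcal L$: take the derivative reached by $R$ and delete the unused request prefixes of the other copies. So no residual is exact. Lemmas 5 and 6 give the two bounds. ∎

Theorem 2 also reveals many levels between separate and mixed choice. Let $F$ be a non-empty finite graph without loops or isolated vertices. In the calculus $\pi_F$, each choice of $\pi_{\rm mix}$ carries a vertex of $F$ as its *sort*, and two choices can communicate only if their sorts are adjacent. The outputs and inputs of environments carry the two ends $a$ and $b$ of a fixed edge. Write $H\to F$ if there is a graph homomorphism from $H$ to $F$.

**Corollary 1 (Infinitely Many Levels).** *If $H\to F$, then $n\widehat H$ has an arbiter in $\pi_F$ of relay span at most 6. Otherwise every arbiter for it in $\pi_F$ has relay span at least $n$.*

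*Proof.* A homomorphism from $H$ to $F$ extends to $\widehat H$, because $F$ has no isolated vertices. Use it to give sorts to the choices in Example 1. Give the receivers on $r_v$ the sort $b$ and the messages on $g_e$ the sort $a$. Conversely, the sorts map each pattern of a process of $\pi_F$ homomorphically to $F$, so Theorem 2 applies. ∎

Hence $\pi_{F'}$ solves with bounded relay span all those problems $n\widehat H$ that $\pi_F$ does iff $F\to F'$. Cliques give an infinite ascending chain of calculi, and odd cycles give an infinite descending one. In fact every countable partial order embeds in the homomorphism order [PT80].

## 5 Separating Mixed and Separate Choice via Maximal Parallelism

The chains of §4 use an environment that reacts to grants and a schedule that may delay enabled steps. A smaller but still unbounded gap remains without either.

In this section replication occurs only in the form $!x(\tilde y).P$, which we count as one *replicated* thread. All other threads are *linear*. A *round* performs a maximal set of steps that are enabled at its start and use no linear thread twice.

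A process $T$ *halves* if, for every $n$, each stuck derivative of $T\mid\overline{\mathit{in}}^{\,n}$ has exactly $\lfloor n/2\rfloor$ threads that offer an output on $\mathit{out}$. Here $P^n$ denotes $n$ parallel copies of $P$.

**Example 2 (Halving).** The process $(\nu x)\,!\mathit{in}.(\overline x+x.\overline{\mathit{out}})$ halves in at most two rounds. The first receives all messages and the second pairs them up. Without choice, $(\nu s)(\overline s\mid{!s}.\mathit{in}.\mathit{in}.(\overline{\mathit{out}}\mid\overline s))$ halves sequentially.

The lower bound is a quantitative form of an observation used in [Gor10, PN16]. With separate choice, if two copies of a process can communicate, then one copy can communicate with itself.

**Theorem 5 (Separate Mixed and Separate Choice via Rounds).** *If $T\in\pi_{\rm sep}$ halves, then $T\mid\overline{\mathit{in}}^{\,n}$ has a sequence of $\Omega(\sqrt{\log n})$ non-empty rounds.*

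*Proof.* Every thread that arises is a message $\overline{\mathit{in}}$ or an instance of a subterm of $T$. So some $c\ge2$ bounds both the number of threads of $T$ and the number produced by any step. Each step consumes a linear thread. Hence a round multiplies the number of threads by at most $c$.

We construct numbers $k_0\le k_1\le\cdots$ and terms $P_t,Q_t$ such that, for every $m\ge k_t$, the process $T\mid\overline{\mathit{in}}^{\,m}$ reaches
$$(\nu\tilde a)\big(P_t\mid Q_t^{\,m-k_t}\big)\tag{1}$$
in $t$ possibly empty rounds. Here $P_t$ is a parallel composition of $p_t$ threads, and $Q_t$ consists of $q_t$ threads under a restriction of its private names. We start with the threads of $T$, with $Q_0=\overline{\mathit{in}}$, and with $k_0=0$.

The next round is chosen in two stages.

1. Choose a maximal set $S$ of simultaneously executable steps that use only threads of one copy of $Q_t$ and replicated threads of $P_t$. Select $S$ in every copy. Call a thread of a copy *idle* if it is replicated or is not used by $S$.
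2. Go through the linear threads of $P_t$. If the current one is still unused, select a step for it if one is possible: alone, with an unused or replicated thread of $P_t$, or with an idle thread of a copy that this stage has not yet touched.

Imagine an unlimited supply of copies in the second stage. It touches at most $p_t$ of them, and $k_{t+1}$ is $k_t$ plus that number.

The selection is maximal for every $m\ge k_{t+1}$. A further step that uses a linear thread of $P_t$ would have been possible at that thread's turn, in an untouched copy if necessary. A further step within one copy, or between a copy and a replicated thread of $P_t$, contradicts the maximality of $S$. Finally, suppose that idle threads of two different copies can communicate. Their channel is not private. Since choice is separate, they are instances of two *distinct* threads of $Q_t$. These can then communicate within one copy, again contrary to the maximality of $S$.

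All untouched copies evolve to the same term $Q_{t+1}$, in which we include everything that their steps produce. The remaining threads, including those of the touched copies, form $P_{t+1}$. Thus
$$q_{t+1}\le c\,q_t,\qquad p_{t+1}\le c\,(p_t+p_tq_t).$$
By induction $q_t\le c^t$ and $p_t\le c^{(t+1)^2}$. Hence $k_t\le t\,c^{t^2}$.

Suppose that (1) is stuck for some $m\ge k_t+2$. A step involves at most two copies, so (1) is then stuck for all $m\ge k_t$. Counting outputs gives integers $d,d'$ with $\lfloor m/2\rfloor=d+(m-k_t)d'$ for all $m\geq k_t$. This is impossible, because the increments of $\lfloor m/2\rfloor$ alternate between 0 and 1.

So whenever $n\ge t\,c^{t^2}+2$, none of the first $t+1$ rounds is empty. ∎

## 6 Related Work and Outlook

We first compare our results with earlier ones and then state what remains open.

### 6.1 Related Work

The closest work is that of Peters, Schicke-Uffmann, Goltz, and Nestmann [PSN11, SPG11, PSGN16], who identified superfluous causality as a cost of encoding synchrony. They show that an encoding of $\pi_{\rm mix}$ into $\pi_{\rm a}$ that meets Gorla's criteria introduces causal dependencies, and they prove an analogue for finite distributed Petri nets. Their argument for the π-calculus examines the context that translates parallel composition. Theorem 1 needs no such context and applies to all graphs. Lemma 5 adds that the dependencies accumulate into chains of linear length.

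Synchronisation patterns come from the work of van Glabbeek, Goltz, and Schicke-Uffmann on Petri nets [GGS13] and were carried over to process calculi in [PNG13]. Peters and Yoshida use them for binary and multiparty sessions [PY22, PY24]. The odd-cycle argument behind the first half of Lemma 1 is taken from [PNG13, PY22]. In that line of work, structural criteria supply the step from a missing pattern to a separation result. Theorem 2 derives such a step from input/output behaviour and cost alone. Laneve and Vitale [LV10] separate synchronisations of different arities under uniform, fully distributed translations. Theorem 3(3) is a counterpart for span.

Span as a measure for π-calculus processes is developed in [BG21, BGK21], where type systems give upper bounds for individual programs. Recent work on mixed choice in session types studies realisability and asynchronous typing [LS26, BHVT26]. We know of no earlier lower bound on the span of arbitrary implementations of choice.

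### 6.2 Summary and Outlook

A binary calculus that lacks a pattern $H$ pays linear span for the problems $n\widehat H$, which is the order of the cost of a sequential solution. This holds for all correct implementations. It gives three strict steps, from choice-free communication to input-guarded choice, from separate to mixed choice, and from binary to ternary synchronisation. Typed mixed sessions are at the lowest level. To rise above it, a binary session calculus has to admit patterns that are not unions of complete bipartite graphs. To match mixed choice on all our problems, it has to admit every finite graph.

The linear bound concerns causal depth in an interactive environment. It is not a bound on the number of maximally parallel rounds. For that measure we proved only $\Omega(\sqrt{\log n})$, and we do not know whether this is tight. We also do not claim that calculi in the same row of our table have span-preserving encodings into each other. Finally, arbiters must terminate on every run, which excludes randomised implementations that terminate only with probability one, as in [PH05]. Their expected span is the natural next question.
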